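\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[The doubling formula for boundary manifolds]
{A short proof of the doubling formula for boundary manifolds of
projective hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen and Suciu showed that the cohomology ring of the boundary manifold
of a projective hypersurface is the double of the cohomology ring of the
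complement, provided the hypersurface is irreducible or a certain weight
space vanishes. We give a short proof, which reduces the theorem to a
single cup product on the hypersurface itself. No Hodge structure on the
boundary manifold is needed. For irreducible hypersurfaces and for
hyperplane arrangements, the argument uses no Hodge theory at all.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Boundary manifolds}
A hypersurface $V\subset\CP^\ell$ divides projective space into two
pieces. One is a closed regular neighborhood $N$, which retracts onto $V$.
The other has the homotopy type of the complement $X=\CP^\ell\setminus V$.
The two meet along the \emph{boundary manifold} $M=\partial N$, a closed,
oriented manifold of dimension $2\ell-1$. Each piece contributes to the
cohomology of $M$, and one would like to know how the two contributions
multiply.

\subsection{Cohomology ring of the boundary}
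The \emph{double} $\sD(A)$ of a graded algebra
$A=\bigoplus_{k=0}^{\ell}A^k$ is obtained by adjoining the dual bimodule
$\bar A$ as a square-zero ideal, with the dual of $A^k$ placed in degree
$2\ell-1-k$. Write $W_\bullet$ for Deligne's weight filtration. Our purpose
is to give a simpler proof of the main result of \cite{CS}.

\begin{theo}[Cohen--Suciu]
\label{theo:main}
Suppose that the hypersurface $V\subset\CP^\ell$ is irreducible, or that
$W_{\ell+1}H^\ell(X;\C)=0$. Then there is an isomorphism of graded algebras
\[
H^*(M;\C)\cong\sD(H^*(X;\C)).
\]
\end{theo}

The original proof starts from the exact sequence of the pair $(X,M)$, and
regards the relative cohomology as a summand of $H^*(M)$. A calculation
with dual bases shows that it suffices for this summand to have square
zero \cite[Theorem~3.3]{CS}. That property is then established under each
hypothesis by a weight argument on $M$ \cite[Theorems~3.5 and~3.6]{CS}.
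Both arguments rest on the theorem of Durfee and Hain \cite{DH} that
$H^*(M)$ has a mixed Hodge structure compatible with cup products.

We keep from \cite{CS} the idea of finding a square-zero complement to
$H^*(X)$. The simplification comes from taking this complement, below the
top degree, to be the image of $H^{>0}(V)$ under the \emph{ring
homomorphism} $H^*(V)\cong H^*(N)\to H^*(M)$. Its products can then be
computed on $V$. For dimension reasons, only one of them matters:
\[
H^{\ell-1}(V)\otimes H^{\ell-1}(V)\longrightarrow H^{2\ell-2}(V).
\]
Modulo the classes coming from $\CP^\ell$, the target is zero when $V$ is
irreducible. Under the other hypothesis, the weights of the source are too
small to reach the target. The complete proof is in
Sections~\ref{sec:boundary} and~\ref{sec:ring}.

The individual tools are standard. The Mayer--Vietoris sequence is a
familiar way to study links of subvarieties; see Durfee \cite{Du2}. For the
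comparison of low weights on $V$ and on $H^*_c(X)$, see for instance Weber
\cite[Proposition~3]{We}. The primitive cohomology of $V$ already appears
in \cite{CS}, where its cup product is used to show that doubling can fail
for plane curves \cite[Theorem~3.8]{CS}.

\subsection{Arrangements}
In Section~\ref{sec:arr}, we obtain the integral form of the theorem when
$H^*(X;\Z)$ is torsion-free. This recovers the doubling formula for
hyperplane arrangements \cite[Theorem~4.2]{CS}, without appeal to the
purity of the cohomology of their complements. For line arrangements,
Sugawara \cite{Su} has given another proof free of Hodge theory, by
intersecting explicit cycles in a plumbed $3$-manifold. That proof is
specific to $\ell=2$, but it also covers non-realizable combinatorial
arrangements, which ours does not.

\section{The boundary manifold}
\label{sec:boundary}

In this section, we split the cohomology of $M$ into a part coming from $X$
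and a part coming from $V$. Coefficients are in $\C$ unless otherwise
indicated, and $\ell\ge2$. The case $\ell=1$ is treated in
\S\ref{subsec:proof}.

\subsection{Projective hypersurfaces}
\label{subsec:hyp}
Let $V$ be defined by a form $f$ of degree $d\ge 1$, and set
$E=\CP^\ell\setminus N^\circ$. Then $N\cap E=M$, and the inclusions
$V\subset N$ and $E\subset X$ are homotopy equivalences; see \cite{Du1}.
Restriction to $M$ thus gives two ring homomorphisms,
\[
\alpha\colon H^*(X)\to H^*(M)
\qquad\text{and}\qquad
\rho\colon H^*(V)\to H^*(M).
\]
Let $h$ denote the hyperplane class of $\CP^\ell$, as well as its
restrictions to subspaces. Put
$H^k_0(V)=\coker\big(H^k(\CP^\ell)\to H^k(V)\big)$.

The cohomology of $V$ vanishes above degree $2\ell-2$. A class in
$H^{2\ell-2}(V)$ is determined by its values on the irreducible components
of $V$. The values of $h^{\ell-1}$ are the degrees of these components, so
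$h^j\neq0$ on $V$ for $j\le\ell-1$.

Since $X$ is smooth and affine, $H^q(X)=0$ for $q>\ell$, by \cite{AF}. The
exact sequence
\begin{equation}
\label{eq:pair}
H^k(\CP^\ell)\longrightarrow H^k(V)
\overset{\partial}{\longrightarrow}H^{k+1}_c(X)
\end{equation}
embeds $H^k_0(V)$ in $H^{k+1}_c(X)\cong H_{2\ell-1-k}(X)$. Hence
$H^k_0(V)=0$ for $k<\ell-1$, as in the Lefschetz theorem.

\subsection{Cohomology groups}
Consider the graded subspaces
\[
A=\alpha\big(H^*(X)\big)
\qquad\text{and}\qquad
B=\rho\big(H^{>0}(V)\big)\oplus H^{2\ell-1}(M).
\]

\begin{proposition}
\label{prop:split}
The map $\alpha$ is injective, and $H^*(M)=A\oplus B$. For $0<k<2\ell-1$,
the map $\rho$ induces an isomorphism $H^k_0(V)\cong B^k$.
\end{proposition}

\begin{proof}
For $0\le k<2\ell-1$, the map $H^{k+1}(\CP^\ell)\to H^{k+1}(V)$ is
injective. The Mayer--Vietoris sequence of $\CP^\ell=E\cup N$ therefore
yields an exact sequence
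\[
H^k(\CP^\ell)\longrightarrow H^k(X)\oplus H^k(V)
\xrightarrow{\ \alpha-\rho\ }H^k(M)\longrightarrow0.
\]
The form $f$ trivializes $\mathcal{O}(d)$ over $X$, so $d\cdot h=0$ on $X$,
and thus $h=0$ on $X$. For $k>0$, it follows that the first arrow lands in
the summand $H^k(V)$. Hence $H^k(X)\oplus H^k_0(V)\cong H^k(M)$ for
$0<k<2\ell-1$.

For $k=0$, the sequence shows that $M$ is connected, since $X$ and $V$ are;
so $H^0(M)=A^0$. Finally, $H^{2\ell-1}(X)=0$, and
$H^{2\ell-1}(M)=B^{2\ell-1}$ by definition.
\end{proof}

\section{The cohomology ring of the boundary manifold}
\label{sec:ring}

We first explain how to recognize a double, and then apply the resulting
criterion to the splitting just obtained.

\subsection{The double of a graded ring}
Let $R=\C$ or $\Z$, and let $A=\bigoplus_{k=0}^\ell A^k$ be a graded
$R$-algebra, free of finite rank as a module. Put
$\bar A^k=\Hom(A^{2\ell-1-k},R)$. As in \cite{CS}, the double is
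$\sD(A)=A\oplus\bar A$, with product
\[
(a,\varphi)(a',\varphi')=(aa',\,a\varphi'+\varphi a'),
\]
where $(a\varphi)(x)=\varphi(xa)$ and $(\varphi a)(x)=\varphi(ax)$. The
next lemma is a basis-free form of \cite[Theorem~3.3]{CS}.

\begin{lemma}
\label{lem:double}
Let $H$ be a graded-commutative $R$-algebra, free of finite rank. Let
$\varepsilon\colon H\to R$ be a linear form, supported in degree
$2\ell-1$, for which the pairing $\varepsilon(xy)$ is perfect. Suppose
$H=A\oplus B$ as graded modules, where $A$ is a subalgebra concentrated in
degrees at most $\ell$, and $B\cdot B=0$. Then $H\cong\sD(A)$.
\end{lemma}

\begin{proof}
The pairing is symmetric, because $2\ell-1$ is odd. It vanishes on
$B\times B$, and also on $A\times A$, since $\ell<2\ell-1$. So it pairs $A$
perfectly with $B$. Consequently, $B^\perp=B$, and the formula
$\beta(b)(x)=\varepsilon(xb)$ defines a graded linear isomorphism
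$\beta\colon B\to\bar A$.

For $a\in A$ and $b\in B$, the products $ab$ and $ba$ annihilate $B$, and
so lie in $B^\perp=B$. Moreover, for $x\in A$,
\[
\beta(ab)(x)=\varepsilon(xab)=\beta(b)(xa),\qquad
\beta(ba)(x)=\varepsilon(xba)=\varepsilon(axb)=\beta(b)(ax).
\]
Thus $a+b\mapsto(a,\beta(b))$ is an isomorphism of graded algebras.
\end{proof}

\begin{theorem}
\label{thm:criterion}
Let $\ell\ge2$, and suppose that
\begin{equation}
\label{eq:star}
\rho(uv)=0\quad\text{for all } u,v\in H^{\ell-1}(V),
\end{equation}
or equivalently, that each such product $uv$ is a multiple of
$h^{\ell-1}$. Then $H^*(M)\cong\sD(H^*(X))$.
\end{theorem}

\begin{proof}
Let $\varepsilon$ be evaluation on $[M]$. By Poincar\'e duality,
Proposition~\ref{prop:split}, and Lemma~\ref{lem:double}, we need only show
that $B\cdot B=0$. The summand $H^{2\ell-1}(M)$ annihilates $B$, as
$B^0=0$. Now take $u\in H^p(V)$ and $v\in H^q(V)$ with $p,q>0$, and
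consider $\rho(u)\rho(v)=\rho(uv)$. If $p$ or $q$ is less than $\ell-1$,
then one factor is zero, since $H^k_0(V)=0$ for $k<\ell-1$. If
$p+q>2\ell-2$, then $uv=0$. This leaves $p=q=\ell-1$, which is
\eqref{eq:star}.
\end{proof}

\subsection{Hodge structures}
\label{subsec:hodge}
We use the following textbook properties of the weight filtration on the
cohomology of algebraic varieties. They are due to Deligne \cite{De}; see
also Fujiki \cite{Fu} for (\ref{w:dual}), and \cite{PS} for a general
account.
\begin{enumerate}
\item\label{w:strict}
The map $\partial$ of \eqref{eq:pair} is a morphism of mixed Hodge
structures, and hence is strict:
$W_m\cap\operatorname{im}\partial=\partial(W_m)$.
\item\label{w:dual}
As $X$ is smooth of dimension $\ell$, Poincar\'e duality pairs the weight
$m$ graded piece of $H^\ell_c(X)$ perfectly with the weight $2\ell-m$
graded piece of $H^\ell(X)$.
\item\label{w:cup}
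The cup product of $H^*(V)$ satisfies $W_m\cdot W_n\subset W_{m+n}$.
\item\label{w:top}
The top group $H^{2\ell-2}(V)$ is pure of weight $2\ell-2$. (It embeds in
the top cohomology of a resolution of $V$.)
\end{enumerate}

\subsection{Proof of Theorem \ref{theo:main}}
\label{subsec:proof}
For $\ell\ge2$, we verify \eqref{eq:star}. If $V$ is irreducible, then
$h^{\ell-1}$ spans $H^{2\ell-2}(V)$, and there is nothing more to prove.

Suppose instead that $W_{\ell+1}H^\ell(X)=0$. By (\ref{w:dual}), all
weights of $H^\ell_c(X)$ are at most $\ell-2$. Given $u\in H^{\ell-1}(V)$,
property (\ref{w:strict}) provides $u'\in W_{\ell-2}H^{\ell-1}(V)$ with
$\partial u'=\partial u$. Then $u-u'$ comes from $\CP^\ell$, so
$\rho(u)=\rho(u')$. Choose $v'$ for $v$ in the same way. By (\ref{w:cup})
and (\ref{w:top}),
\[
u'v'\in W_{2\ell-4}H^{2\ell-2}(V)=0.
\]
Hence $\rho(uv)=\rho(u'v')=0$.

If $\ell=1$, then $V$ consists of $r$ points, and $W_2H^1(X)=H^1(X)$ has
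dimension $r-1$. Either hypothesis forces $r=1$. Thus $X=\C$ and $M=S^1$,
and both algebras are exterior on one generator of degree one.
\qed

\section{Hyperplane arrangements}
\label{sec:arr}

This section is not needed for Theorem~\ref{theo:main}. It records what the
same argument gives over the integers, and in cases where \eqref{eq:star}
can be checked by hand.

\subsection{Integer coefficients}
Condition \eqref{eq:star} continues to refer to complex coefficients.

\begin{proposition}
\label{prop:integral}
Let $\ell\ge2$. If \eqref{eq:star} holds and $H^*(X;\Z)$ is torsion-free,
then $H^*(M;\Z)\cong\sD(H^*(X;\Z))$.
\end{proposition}

\begin{proof}
The proof of Proposition~\ref{prop:split} is valid over $\Z$: the classes
$h^j$ with $j\le\ell-1$ have infinite order on $V$, and $d\cdot h=0$ still
implies $h=0$ on $X$. So $H^*(M;\Z)=A_\Z\oplus B_\Z$, with
$A_\Z\cong H^*(X;\Z)$. By \eqref{eq:pair}, each group $H^k_0(V;\Z)$ embeds
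in $H_{2\ell-1-k}(X;\Z)$, which is torsion-free by universal coefficients.
Hence $H^*(M;\Z)$ is free, and its Poincar\'e pairing is perfect. Its
embedding in $H^*(M;\C)$ carries $B_\Z$ into $B$, so $B_\Z\cdot B_\Z=0$.
Now apply Lemma~\ref{lem:double} with $R=\Z$.
\end{proof}

\subsection{Boundary manifold of an arrangement}
When the components of $V$ are linear, no weights are required.

\begin{corollary}[{\cite[Theorem~4.2]{CS}}]
\label{cor:arr}
If $V$ is a union of hyperplanes in $\CP^\ell$ and $\ell\ge2$, then
$H^*(M;\Z)\cong\sD(H^*(X;\Z))$.
\end{corollary}

\begin{proof}
The group $H^*(X;\Z)$ is torsion-free \cite{OS}, so it is enough to check
\eqref{eq:star}. Let $u,v\in H^{\ell-1}(V)$. If $\ell$ is even, these
classes vanish on each hyperplane of $V$, and so $uv=0$. If $\ell=2m+1$,
then $u$ restricts on each hyperplane to a multiple of $h^m$. Any two
hyperplanes share a linear subspace of dimension $2m-1\ge m$, on which
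$h^m\ne0$, so the multiple is the same for all of them. The same is true of
$v$. Thus $uv$ agrees on every component with one multiple of $h^{\ell-1}$,
and therefore equals it.
\end{proof}

The restriction $\ell\ge2$ is necessary here. For two or more points in
$\CP^1$, the ring $H^0(M)$ has no nonzero nilpotents, whereas
$\bar A^0\neq0$.

We close by noting that Theorem~\ref{thm:criterion} applies to some
hypersurfaces which satisfy neither hypothesis of Theorem~\ref{theo:main}.

\begin{example}
Let $V\subset\CP^3$ be the union of the smooth quadrics
$Q_\pm=\{x_0x_1=\pm x_2x_3\}$. They intersect in a quadrilateral of lines.
Two adjacent sides $L$ and $L'$ represent the two rulings of either
quadric, so for $u,v\in H^2(V)$,
\[
\langle uv,[Q_\pm]\rangle=u(L)\,v(L')+u(L')\,v(L).
\]
This does not depend on the sign. Hence $uv$ is a multiple of $h^2$, and
$H^*(M)\cong\sD(H^*(X))$.

On the other hand, the classes on $Q_+$ and $Q_-$ with values $1$ on $L$
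and $0$ on $L'$ agree on the quadrilateral. By Mayer--Vietoris, they come
from a class $u\in H^2(V)$. If $W_4H^3(X)$ were zero, then
\S\ref{subsec:proof} would give $u=ch+u'$ with $u'\in W_1$. Such a class
$u'$ vanishes on every line, so we would have $u(L)=u(L')$, a
contradiction.
\end{example}

\end{document}
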